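# Optimal exponents in the concentration of the nodal component count of Gaussian Laplace eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of nodal components of a Gaussian Laplace eigenfunction in a disc of radius $R$, measured on the wavelength scale. The known bounds for the probability of a deviation $\epsilon R^2$ have $\epsilon^{15}$ (Nazarov–Sodin) or $\epsilon^{16}$ (Priya) in the exponent. We obtain $\epsilon^2$ for general monochromatic random waves, which is optimal. For the random plane wave and random spherical harmonics we obtain $\epsilon/\log(1/\epsilon)$, which is optimal up to the logarithm. For these two ensembles we also bound the variance by $R^{9/4}\log^{3/2}R$.

## 1. Introduction

### 1.1. Laplace eigenfunctions and nodal sets

Let $X$ be the plane, or the sphere of radius $\ell=\sqrt{n(n+1)}$. A *wave* is a real solution of $\Delta f+f=0$ on $X$. On the sphere, these are the spherical harmonics of degree $n$. The components of $\mathcal Z(f)=f^{-1}\{0\}$ are the *nodal components* of $f$, and those of its complement are the *nodal domains*.

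Let $B(R)$ be the open disc of radius $R$ about a fixed point $o$, and let $N_R(f)$ be the number of nodal components contained in it. On the sphere $R\le\pi\ell$, and $R=\pi\ell$ almost surely gives the total count.

The *tree end* of a nodal component is the rooted adjacency tree of the nodal domains in its interior. We write $N_R(f,\mathscr T)$ for the number of components in $B(R)$ with tree end $\mathscr T$; on the sphere we use this only for $R\le \ell$. Throughout, $n_R$ stands for either $N_R$ or $N_R(\cdot,\mathscr T)$, and no constant depends on $\mathscr T$.

We consider two kinds of random waves.

* For a symmetric probability measure $\nu$ on $\mathbb S^1$, $F_\nu$ is the centered stationary Gaussian field on $\mathbb R^2$ with spectral measure $\nu$. The uniform measure $\nu_0$ gives the *random plane wave* (RPW).
* The *random spherical harmonic* (RSH) is the rotation invariant centered Gaussian wave on the sphere with unit variance.

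### 1.2. Motivation

The percolation model of Bogomolny and Schmit [BS] predicts that $\operatorname{Var}N_R=R^{2+o(1)}$ for RPW and RSH; see [NS3]. Deviations of order $R^2$ are known to have probability exponentially small in $R$. The range between these two scales is governed by the dependence of the exponent on $\epsilon$, and this is our subject.

### 1.3. Prior work

For $\nu$ without atoms, $n_R(F_\nu)/\pi R^2$ converges in $L^1$ to a positive constant [NS2, SW]. For $n_R=N_R$ it is denoted $c_{NS}(\nu)$, and $c_{NS}=c_{NS}(\nu_0)$. Let $\omega_\nu(t)$ be the largest $\nu$-measure of an arc of length $t$.

**Result 1.1** (Nazarov–Sodin [NS1]). For RSH on the whole sphere,
$$\mathbb P\big(|N_R/4\pi n^2-c_{NS}|>\epsilon\big)\le C_\epsilon e^{-c\epsilon^{15}n}.$$

Rozenshein [R] proved the analogue for arithmetic random waves, with the same power of $\epsilon$.

**Result 1.2** (Priya [P]). If $\nu$ has no atoms, then $n_R(F_\nu)/\pi R^2$ differs from its limit by more than $\epsilon$ with probability at most $A\exp(-a_\nu\epsilon^{16}/\omega_\nu(1/R))$. The corresponding bound is $C\exp(-c\epsilon^{16}R)$ for RSH in discs. It is $C\exp(-c\epsilon^{16}|\Lambda_n|)$ for arithmetic random waves in suitable discs, where $|\Lambda_n|$ is the dimension of the eigenspace.

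The best variance bounds we know of are $O(n^{4-2/15})$ for RSH [NS1, NS3] and the following one for RPW.

**Result 1.3** (Beliaev–McAuley–Muirhead [BMM]). For RPW, the nodal component count in a square of side $R$ has variance $O(R^{7/2})$.

More is known for fields with fast decay of correlations [BMM, Mc], a class which excludes all our fields.

### 1.4. Main results

Let $\kappa(\nu)$ be the least eigenvalue of the covariance matrix of
$$(F,\ \partial_1F,\ \partial_2F,\ \partial_{11}F-\partial_{22}F,\ \partial_{12}F)\tag{1.1}$$
at a point, for $F=F_\nu$. A nonzero trigonometric polynomial of degree two has at most four zeros. Hence $\kappa(\nu)>0$ as soon as the support of $\nu$ has more than four points.

**Theorem 1.4.** *Suppose $\kappa(\nu)\ge\kappa>0$; atoms are allowed. Then $\bar c=\lim_{R\to\infty}\mathbb En_R(F_\nu)/\pi R^2$ exists. There is $a=a(\kappa)>0$ such that for all $\epsilon>0$ and $R\ge1$,*
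$$\mathbb P\left(\left|\frac{n_R(F_\nu)}{\pi R^2}-\bar c\right|>\epsilon\right)\le 6\exp\left(-\frac{a\,\epsilon^2}{\omega_\nu(1/R)}\right).$$

Arithmetic random waves are covered in Remark 5.2. For the isotropic ensembles, the concentration is stronger.

**Theorem 1.5.** *There are absolute constants $c,C>0$ such that for RPW and RSH, all $R\ge2$ and all $\epsilon>0$,*
$$\mathbb P\big(|n_R-\mathbb En_R|>\epsilon R^2\big)\le C\exp\left(-c\min\left\{\frac{\epsilon R}{\log(2+1/\epsilon)},\ \frac{\epsilon^2R^{7/4}}{\log^{3/2}R}\right\}\right).$$
*In particular, $\operatorname{Var}n_R\le CR^{9/4}\log^{3/2}R$.*

Up to a constant factor, the first term is the minimum whenever $\epsilon\ge R^{-3/4}\log^{1/2}R$. One ingredient of the proof is a bound on the number of long nodal lines. The nodal length alone gives the bound $O(r)$ for the following quantity.

**Theorem 1.6.** *Let $M_r$ be the largest number of disjoint nodal arcs joining $\partial B(r)$ to $\partial B(2r)$. For RPW and RSH, and for $r\ge2$ (with $r\le c\ell$ on the sphere),*
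$$(\mathbb EM_r^2)^{1/2}\le Cr^{3/4}\log^{3/4}r.$$

The powers of $\epsilon$ in Theorems 1.4 and 1.5 cannot be lowered.

**Theorem 1.7.** *(a) Consider RPW, or RSH on the whole sphere. There is $C$ such that for every small $\epsilon>0$ and all $R\ge R_0(\epsilon)$,*
$$\mathbb P(N_R\le \mathbb EN_R-\epsilon R^2)\ge e^{-C\epsilon R}.$$

*(b) There is a measure $\nu$ with a smooth positive density such that, for every $\beta<2$ and $a,A>0$, the bound*
$$\mathbb P\big(|N_R(F_\nu)/\pi R^2-c_{NS}(\nu)|>\epsilon\big)\le Ae^{-a\epsilon^\beta R}$$
*fails for some $\epsilon\in(0,1)$ and $R\ge1$.*

Two gaps remain. We do not remove the logarithm separating Theorem 1.5 from Theorem 1.7(a), and we do not reach the predicted variance $R^{2+o(1)}$. The predicted upper bound would follow if the exponent $3/4$ in Theorem 1.6 were lowered to $1/2$ (Remark 7.5).

### 1.5. Plan of the paper

Section 2 describes the method and Section 3 collects standard facts. Section 4 contains two general estimates. Theorems 1.4, 1.6, 1.5 and 1.7 are proved in Sections 5, 6, 7 and 8 respectively.

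## 2. Discussion and idea of the proof

### 2.1. The challenge

The proofs in [NS1, R, P] show that a typical wave $f$ has few *unstable* discs, where $f$ and $\nabla f$ are both small. They then control the count of $f+h$ for every $h$ in a Cameron–Martin ball. We keep the notion of an unstable disc, but controlling all $h$ at once is expensive. Moreover, a stability argument of this kind cannot go below $\epsilon^2$, by Theorem 1.7(b).

### 2.2. Idea of the proof

**(i) Adapted perturbations.** Föllmer's drift reaches a rare event by a perturbation adapted to a Brownian motion that ends at $f$. Such a perturbation cannot foresee where $f$ will be almost singular. So the probability that it destabilizes a disc is linear in its size there. This gives Theorem 1.4.

**(ii) Crossings.** At a small cost, a drift turns a wave with many vertical nodal crossings into one with many horizontal ones. Every horizontal and vertical pair must pass near a common unstable disc. In a box of side $r$ there are only about $r^{3/2}$ such discs. This gives Theorem 1.6.

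**(iii) Second order.** We sort the nodal domains by diameter. Those of diameter about $r$ are counted by an integral of functions, each depending on $O(r)$ Gaussian variables. We prove a Bernstein inequality for such integrals, whose Gaussian term is small when the first three Wiener chaoses are small.

The starting point of (iii) is Maurey's drift proof of the Brascamp–Lieb inequality, as presented in [Le]. Higher order concentration for smooth functions is studied in [AW]. The smallness of the second chaos is an instance of Berry's cancellation [Be, W, GMPPS].

## 3. Preliminaries

**Notation.** We write $|S|$ for area, $\mathcal L$ for length, $S_{+a}$ for the closed $a$-neighbourhood of $S$, and $Jf=(f,\nabla f)$. On the sphere, $n$ is assumed large. Implicit constants depend at most on $\kappa$.

### 3.1. Properties of Laplace eigenfunctions

By elliptic regularity and the Faber–Krahn inequality, there is $a_0>0$ such that every wave $f$ satisfies
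$$|\nabla^jf(y)|\lesssim\|f\|_{L^2(B(y,1))}\quad(j\le3),\qquad |\Omega|\ge a_0\ \text{ for each bounded nodal domain }\Omega.\tag{3.1}$$

By Bulinskaya's lemma, our fields almost surely have no singular zeros, and their nodal sets are transversal to any fixed circle. Each nodal component in $B(R)$ is then the outer boundary of exactly one nodal domain with closure in $B(R)$. We may therefore count these domains instead, and $n_R\lesssim R^2$.

We put $\tau(\Omega)=1$ if $\Omega$ is bounded and, when $\mathscr T$ is prescribed, its outer boundary has tree end $\mathscr T$. Otherwise $\tau(\Omega)=0$. The nodal domain containing $y$ is denoted $\Omega_f(y)$.

**Result 3.1** ([DF], [Li]). There is an absolute constant $C_0$ such that every nonzero wave satisfies
$$\mathcal L(\mathcal Z(f)\cap B(y,8))\le C_0\log\frac{C_0\|f\|_{L^2(B(y,C_0))}}{\|f\|_{L^2(B(y,1))}}.$$

This is the bound for the nodal area of a harmonic function in $\mathbb R^3$ by its doubling index. It is applied to $e^tf(y)$ in the plane, and to the homogeneous harmonic extension of $f$ on the sphere.

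**Result 3.2** ([P], Lemma 7.3). Let $\|\cdot\|$ be the Cameron–Martin norm of RSH. Every wave $h$ on the sphere satisfies $\int_{B(x,\rho)}h^2\lesssim\rho\|h\|^2$ for all $x$ and $\rho$.

For $\rho\gtrsim\ell$ this is immediate, since $\int_Xh^2=4\pi\ell^2\|h\|^2/(2n+1)$.

### 3.2. Perturbing the nodal set

The next two lemmas are standard; compare [NS1, NS2].

**Lemma 3.3.** *Let $f,h$ be waves and $f_t=f+th$. Suppose that $Jf\ne0$ and $|Jh|\le\theta|Jf|$ on an open set $V$, where $\theta\le1/10$. Then every zero of $f_0$ or $f_1$ at distance at least $1/2$ from $X\setminus V$ lies on a trajectory $y(t)\in\mathcal Z(f_t)$, $0\le t\le1$, of length at most $\theta/(1-\theta)\le1/9$. The trajectories depend continuously on their starting points and never merge.*

*A closed nodal component at distance more than $1$ from $X\setminus V$ is thus carried to a nodal component of the other function. Its tree end is preserved if its interior is also at distance more than $1$ from $X\setminus V$.*

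*Proof.* Solve $\dot y=-h\nabla f_t/|\nabla f_t|^2$, which keeps $f_t(y(t))$ constant. At a zero of $f_t$ in $V$ we have $|\nabla f_t|=|Jf_t|\ge(1-\theta)|Jf|$, and this bounds the speed. The interior of a moving component stays within $1/9$ of the original interior. So, under the last hypothesis, all zeros inside it can be followed in both directions, and the flow is an isotopy of that part of the nodal set. ∎

**Lemma 3.4.** *Let $g$ be a centered Gaussian wave with $\mathbb Eg^2\le1$. Suppose that $Jg(y)$ has a uniformly bounded density for $y\in B(x,r+1)$, where $r\geq1$. Then for $0<w<1$,*
$$\mathbb P\Big(\inf_{B(x,r)}|Jg|\le w\Big)\lesssim r^2\sqrt w.$$

*Proof.* By (3.1), the Lipschitz constant of $|Jg|$ on $B(x,r+1)$ has second moment $O(r^2)$. It therefore exceeds $w^{-1/4}$ with probability $O(r^2\sqrt w)$. Otherwise, on the event in question, the set $\{|Jg|\le2w\}\cap B(x,r+1)$ has area $\gtrsim w^{5/2}$. Its expected area is $O(r^2w^3)$. ∎

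### 3.3. Drifts

Let $F$ be a standard Gaussian vector in a finite dimensional Euclidean space $\mathcal H$. Let $W$ be a Brownian motion in $\mathcal H$ with respect to a filtration $(\mathcal F_t)$. A *drift* is a progressively measurable $\mathcal H$-valued process $u$ of finite *energy* $\mathbb E\int_0^1\|u_t\|^2dt$. We always write
$$Y_t=W_t+\int_0^tu_s\,ds.$$

**Result 3.5** (Föllmer [Fö]; see [Le], Proposition 1 and Theorem 2).

1. If $A\subset\mathcal H$ is Borel and $\mathbb P(F\in A)>0$, then on some filtered space there is a drift of energy $2\log(1/\mathbb P(F\in A))$ with $Y_1\in A$ almost surely.
2. For every drift, the law of the path $Y$ has relative entropy at most half the energy with respect to Wiener measure. In particular, it is absolutely continuous.

Let $P$ be an orthogonal projection and let $\Psi=\Psi\circ P$ be bounded and Borel. Applying part 2 to $PY$, and using the variational formula for entropy, gives
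$$\mathbb E\Psi(Y_1)\le\log\mathbb Ee^{\Psi(F)}+\tfrac12\mathbb E\int_0^1\|Pu_t\|^2dt.\tag{3.2}$$

## 4. Common proof: two estimates along a drift

### 4.1. Unstable discs

**Assumptions.** $\mathcal H$ is a finite dimensional Euclidean space of waves, and its standard Gaussian vector $F$ satisfies the following.

* (A1) $\mathbb EF(y)^2=1$ for every $y$. In particular, $|h(y)|\le\|h\|$ for $h\in\mathcal H$.
* (A2) At every point, the vector (1.1), taken in normal coordinates, has covariance at least $\kappa I$.

For large $n$, RSH satisfies these with an absolute $\kappa$, because it converges locally to RPW.

Fix a small $\delta=\delta(\kappa)\le1/2$ and a maximal $\delta$-separated set $\mathcal X\subset X$. Put
$$B_x=\overline{B(x,\delta)},\qquad \lambda_x(f)=\mathcal L(\mathcal Z(f)\cap B(x,6)).$$
Result 3.1 and the inequality $|F(x)|\lesssim\|F\|_{L^2(B(x,1))}$ give
$$\mathbb P(\lambda_x(F)>t)\lesssim e^{-ct}.\tag{4.1}$$

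Given a drift, let $f=W_1$ and $h=Y_1-W_1$. Call $x\in\mathcal X$ *unstable* if $|Jf|\le10|Jh|$ somewhere in $B_x$.

**Proposition 4.1.** *With $e_x=\mathbb E\int_0^1\|u_t\|^2_{L^2(B(x,2))}dt$, we have*
$$\mathbb E\big[(1+\lambda_x(f))\,\mathbf 1\{x\text{ is unstable}\}\big]\lesssim\sqrt{e_x}.$$

*Proof.* Write $G=1+\lambda_x(f)$ and $Z=\min_{B_x}|Jf|$. We first show that if $0<s\le1/2$ and $w\ge0$ is $\mathcal F_{1-s}$-measurable, then
$$\mathbb E[G\,\mathbf 1\{Z\le w\}]\lesssim s^{-3/8}\|w\|_2.\tag{4.2}$$
The event $\{w>1\}$ contributes at most $\|G\|_2\|w\|_2$, and $Z>0$ almost surely. So we may restrict to $0<w\le1$.

**Step 1: Reduction to one point.** On $B(x,2\delta)$ the function $|Jf|$ is Lipschitz with constant $\beta=1+C\|f\|_{L^2(B(x,2))}$. If $Z\le w$, then $|Jf|\le2w$ on a disc of radius $\delta w/\beta$. Hence
$$G\,\mathbf 1\{Z\le w\}\lesssim w^{-2}\int_{B(x,2\delta)}G\beta^2\,\mathbf 1\{|Jf(y)|\le2w\}\,dy.$$

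Let $\Pi_y$ be the orthogonal projection onto $\{g\in\mathcal H:Jg(y)=0\}$. By (A2), $\|f-\Pi_yf\|\lesssim|Jf(y)|$. The Gaussian variable $\zeta_y=\partial_{12}(\Pi_yf)(y)$ has variance at least $\kappa$, and $|\zeta_y|\lesssim\|f\|_{L^2(B(y,1))}$. So, when $|Jf(y)|\le2$, Result 3.1 gives
$$G\beta^2\le G_y:=C\big(1+\|\Pi_yf\|_{L^2(B(y,C_0+3))}\big)^3\big(1+\log^+(1/|\zeta_y|)\big).$$
The variable $G_y$ depends only on $\Pi_yf$, and each of its moments is bounded.

Put $b=W_{1-s}$ and $k(y)=(\sqrt s+|Jb(y)|)^{-3}$. Given $\mathcal F_{1-s}$, the vector $Jf(y)$ is independent of $G_y$. It is Gaussian, with mean $Jb(y)$ and covariance comparable to $sI$. Therefore
$$\mathbb P(|Jf(y)|\le2w\mid\mathcal F_{1-s})\lesssim w^3k(y).$$
Indeed, if $|Jb(y)|\le\sqrt s$ or $|Jb(y)|>4w$, the conditional density is $O(k(y))$ on the ball of radius $2w$. In the remaining case the right side is bounded below. Altogether,
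$$\mathbb E[G\,\mathbf 1\{Z\le w\le1\}]\lesssim\mathbb E[w\,\mathcal I],\qquad \mathcal I=\int_{B(x,2\delta)}k(y)\,\mathbb E[G_y\mid\mathcal F_{1-s}]\,dy.$$

**Step 2: The second moment of $\mathcal I$.** Let $y'$ be at distance $d\le4\delta$ from $y$, in the direction $e$. Identify the two tangent planes by parallel transport. The vector
$$\big(Jb(y),\ (\nabla b(y')-\nabla b(y))/d\big)\in\mathbb R^5$$
differs from $(Jb(y),\nabla^2b(y)e)$ by $O(d)$ in $L^2$. Since $\Delta b=-b$, the latter vector determines (1.1) linearly, with bounded coefficients. So both vectors are uniformly nondegenerate if $\delta$ is small.

It follows that $(Jb(y),\nabla b(y'))$ has density $O(d^{-2})$, and
$$\mathbb E\,(k(y)k(y'))^{10/9}\lesssim d^{-2}\int_{\mathbb R^3}\frac{dv}{(\sqrt s+|v|)^{10/3}}\int_{\mathbb R^2}\frac{dv}{(\sqrt s+|v|)^{10/3}}\lesssim d^{-2}s^{-5/6}.$$
Hölder's inequality gives
$$\mathbb E\,\mathcal I^2\lesssim s^{-3/4}\iint d(y,y')^{-9/5}\,dy\,dy'\lesssim s^{-3/4}.$$
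This proves (4.2).

**Step 3: Summing over time.** For $j\ge1$ put $s_j=2^{-j}$ and
$$v_j=\int_{1-2s_j}^{1-s_j}\max_{B_x}|Ju_t|\,dt.$$
Then $v_j$ is $\mathcal F_{1-s_j}$-measurable, and $\|v_j\|_2\lesssim\sqrt{s_je_x}$ by (3.1). If $x$ is unstable, then $Z\le10\sum_jv_j$, so $Z\le Cs_j^{-1/16}v_j$ for some $j$. By (4.2), the required expectation is at most
$$C\sum_js_j^{-3/8-1/16+1/2}\sqrt{e_x}\lesssim\sqrt{e_x}.\qquad∎$$

### 4.2. A Bernstein inequality

Here $\mathcal H$ is any finite dimensional Euclidean space. Let $(S,dx)$ be a measure space of finite total mass $|S|$. Let $P_x$ be orthogonal projections, and let $\Phi_x=\Phi_x\circ P_x$ be real functions on $\mathcal H$, all jointly measurable. Put
$$G=\int_S\Phi_x\,dx,\qquad\Theta_k=\Big\|\int_SP_x^{\otimes k}\,dx\Big\|_{\rm op}.$$
Note that $\Theta_k\le\Theta_1$. We write $G_{[k]}$ for the projection of $G(F)$ onto the $k$th Wiener chaos.

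**Proposition 4.2.** *Suppose that $|\Phi_x|\le b$ and $\mathbb E\Phi_x(F)^2\le v^2$ for all $x$. Then for $1\le q\le4$ and every drift of energy at most $p$,*
$$|\mathbb EG(Y_1)-\mathbb EG(F)|\lesssim b\,\Theta_1p+\sqrt p\,\Big(v\sqrt{\Theta_q|S|}+\sum_{1\le k<q}\|G_{[k]}\|_2\Big).$$

*Proof.* **Step 1: Comparing consecutive derivatives.** For a bounded function $\Phi$ put
$$\Phi(t,z)=\mathbb E\,\Phi(z+\sqrt{1-t}\,F),\qquad H^k_t=\nabla^k\Phi(t,Y_t)\in\mathcal H^{\otimes k}\quad(t<1).$$
Tensors carry the Hilbert–Schmidt norm. Parseval's identity for the Hermite expansion gives
$$\sum_k\frac{(1-t)^k}{k!}|H_t^k|^2\le\|\Phi\|_\infty^2,\qquad |H^k_0|^2=k!\,\|\Phi_{[k]}\|_2^2.\tag{4.3}$$
By Itô's formula,
$$H^k_t=H_0^k+\int_0^tH_s^{k+1}\,dW_s+\int_0^tH_s^{k+1}u_s\,ds.\tag{4.4}$$
Also $H_t^0\to\Phi(Y_1)$ almost surely as $t\to1$. This holds under Wiener measure by martingale convergence, and hence for $Y$ by Result 3.5.

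For $k\ge1$ and a process $\xi$, define
$$[\xi]_k^2=\int_0^1\frac{(1-t)^{k-1}}{(k-1)!}\,\mathbb E|\xi_t|^2\,dt,\qquad A_k(\Phi)=[H^k]_k.$$
In the norm $[\cdot]_k$, the first term on the right of (4.4) has size $\|\Phi_{[k]}\|_2$. The second has size exactly $A_{k+1}(\Phi)$, by the Itô isometry and Fubini's theorem. For the third we use Hardy's inequality
$$\int_0^1\sigma^{k-1}\Big(\int_\sigma^1\varphi\Big)^2d\sigma\le\frac4{k^2}\int_0^1\sigma^{k+1}\varphi(\sigma)^2d\sigma,$$
with $\sigma=1-t$. Thus for $1\le k\le3$, each of $A_k(\Phi)$ and $A_{k+1}(\Phi)$ exceeds the other by at most
$$\|\Phi_{[k]}\|_2+C\Big(\mathbb E\int_0^1(1-t)^{k+1}|H_t^{k+1}u_t|^2\,dt\Big)^{1/2}.\tag{4.5}$$

**Step 2: A single $\Phi_x$.** Write $H^k_{x,t}$ for its derivatives, and put $p_x=\mathbb E\int_0^1\|P_xu_t\|^2dt$. Then $\int_Sp_x\,dx\le\Theta_1p$. The tensor $H^k_{x,t}$ lies in the range of $P_x^{\otimes k}$, so (4.3) gives
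$$(1-t)^{k+1}|H_{x,t}^{k+1}u_t|^2\lesssim b^2\|P_xu_t\|^2.\tag{4.6}$$

Applying (3.2) to $\Phi_x^2/b^2$ gives $\mathbb E\Phi_x(Y_1)^2\le2v^2+b^2p_x$. Let $I_T=\mathbb E\int_0^T|H^1_{x,t}|^2dt$. Itô's formula for $(H^0_{x,t})^2$ gives
$$I_T\le\mathbb E(H^0_{x,T})^2+2b\sqrt{p_xI_T}.$$
Letting $T\to1$, we get $A_1(\Phi_x)\lesssim v+b\sqrt{p_x}$. By (4.5) and (4.6),
$$A_q(\Phi_x)\lesssim v+b\sqrt{p_x}.\tag{4.7}$$

**Step 3: The integral $G$.** If each $\xi_x$ lies in the range of $P_x^{\otimes k}$, then duality and the Cauchy–Schwarz inequality give
$$\Big|\int_S\xi_x\,dx\Big|^2\le\Theta_k\int_S|\xi_x|^2dx.$$
We use this twice. With (4.7), it gives $A_q(G)\lesssim v\sqrt{\Theta_q|S|}+b\Theta_1\sqrt p$. With (4.6), it shows that the derivatives of $G$ satisfy
$$(1-t)^{k+1}|H_t^{k+1}u_t|^2\lesssim b^2\Theta_1^2\|u_t\|^2.$$
Now (4.5) yields
$$A_1(G)\le A_q(G)+\sum_{1\le k<q}\|G_{[k]}\|_2+Cb\Theta_1\sqrt p.$$
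Finally, (4.4) with $k=0$ gives $|\mathbb EG(Y_1)-\mathbb EG(F)|\le A_1(G)\sqrt p$. ∎

## 5. Proof of Theorem 1.4

**Lemma 5.1.** *Let $f$ and $f+h$ be waves on the plane without singular zeros. Put*
$$U=\partial B(R)\cup\{y\in B(R):|Jf(y)|\le10|Jh(y)|\}.$$
*Then*
$$|n_R(f+h)-n_R(f)|\lesssim \mathcal E:=|U_{+5}|+\mathcal L(\mathcal Z(f)\cap U_{+5}).$$

*Proof.* We use Lemma 3.3 with $V=B(R)\setminus U$. Let $g$ be either $f$ or $f+h$, and consider its nodal components contained in $B(R)$.

First, $O(\mathcal E)$ components meet the shell $\{2\le d(\cdot,U)\le4\}$. Those of diameter at most $1$ are outer boundaries of domains contained in $U_{+5}$, and (3.1) bounds their number. Each of the others contains an arc of diameter at least $1/2$ in $\{3/2\le d(\cdot,U)\le9/2\}$. These arcs, moved by the flow if $g=f+h$, give disjoint arcs of $\mathcal Z(f)\cap U_{+5}$ of length at least $1/4$.

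Second, $O(\mathcal E)$ components meet $U_{+1}$. Let $\Omega$ be the domain just inside such a component. If $\Omega\subset U_{+3}$, it occupies area at least $a_0$ there. Otherwise it contains a point $z$ with $d(z,U)=3$. Then either $\Omega\supset B(z,1)$, or some boundary component of $\Omega$ meets the shell. Since a component borders two domains, each case occurs $O(\mathcal E)$ times.

The flow carries all remaining components injectively to components of the other function in $B(R)$. This proves the lemma for $N_R$.

Tree ends are preserved unless the interior of the component meets $U_{+1}$. In that case the interior contains a unit disc centered in $U$. Components with the same tree end have disjoint interiors, so there are $O(\mathcal E)$ exceptions with tree end $\mathscr T$. ∎

Let $\mathcal H$ be the Cameron–Martin space of $F_\nu$, and put
$$\psi=R^{-2}\sup_{\|h\|=1}\int_{B(R+3)}h^2.$$
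Testing with $h=\hat\nu$ shows that $\psi\gtrsim R^{-2}$. Every $h\in\mathcal H$ has the form $\widehat{g\nu}$ with $\|h\|=\|g\|_{L^2(\nu)}$. Majorizing the indicator of the disc by $Ce^{-|x|^2/R^2}$ and using Schur's test, as in [P, Lemma 5.1], gives
$$\int_{B(R+3)}h^2\lesssim R^2\iint|g(\xi)||g(\eta)|e^{-R^2|\xi-\eta|^2/4}\,d\nu(\xi)\,d\nu(\eta)\lesssim R^2\omega_\nu(1/R)\|h\|^2.$$
So $\psi\lesssim\omega_\nu(1/R)$.

**Concentration around the mean.** Suppose first that $\nu$ has finite support, so that Section 4.1 applies. Take a drift of energy $p$. The set $U$ of Lemma 5.1 is covered by the unstable discs $B_x$ meeting $B(R)$, together with $O(R)$ discs along the boundary. By (4.1), Proposition 4.1 and the Cauchy–Schwarz inequality,
$$\mathbb E|n_R(Y_1)-n_R(W_1)|\lesssim R+\sum_{x\in\mathcal X\cap B(R+1)}\sqrt{e_x}\lesssim R^2\sqrt{\psi(1+p)}.$$

Apply this to the drift which Result 3.5 provides for either of the events $\{\pm(n_R-\mathbb En_R)>\epsilon R^2\}$. We get $\epsilon^2\lesssim\psi(1+p)$, and hence
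$$\mathbb P(|n_R-\mathbb En_R|>\epsilon R^2)\le6e^{-a\epsilon^2/\psi}.\tag{5.1}$$

A general $\nu$ is a weak limit of symmetric measures with finite support. Along this approximation $\kappa(\nu)$ converges. So does $\psi$, since $R^2\psi$ is the norm of the operator with kernel $\hat\nu(x-y)$ on $L^2(B(R+3))$. The fields converge in law in $C^1_{\rm loc}$, and $n_R$ is bounded and almost surely continuous. So (5.1) persists.

**Concluding concentration.** The field $\varphi(y)=\tau(\Omega_F(y))/|\Omega_F(y)|$ is stationary, and
$$0\le\int_{B(R)}\varphi-n_R\le1+\#(\mathcal Z(F)\cap\partial B(R)).$$
By Rice's formula, $\bar c=\mathbb E\varphi(0)$ satisfies
$$0\le\pi R^2\bar c-\mathbb En_R\lesssim R;\tag{5.2}$$
compare [KW]. Since $R\lesssim R^2\sqrt\psi$, we may recenter (5.1) at $\pi R^2\bar c$ after decreasing $a$. ∎

**Remark 5.2.** A rescaled arithmetic random wave is the field $F_{\nu_n}$, where $\nu_n$ is uniform on the directions of the lattice points $\Lambda_n$. Under the hypotheses of [P, Theorem 1.10], $\kappa(\nu_n)$ is bounded below for large $n$. Also $\psi\lesssim1/|\Lambda_n|$, by [GW] and [P, Section 9]. The proof above therefore gives the bound $6\exp(-a\epsilon^2|\Lambda_n|)$ for deviations from $c_{NS}(\nu_n)$.

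## 6. Proof of Theorem 1.6

We work on the sphere and identify $B(10r)$ with a Euclidean disc through normal coordinates. Diameters and rectangles in this section are Euclidean. An arc *crosses* a rectangle if it lies in the rectangle and joins the two short sides.

Let $Q$ be a $\frac34D\times\frac23D$ rectangle meeting $B(3r)$, where $D_0\le D\le r$ and $D_0$ is a large constant. Let $K(Q)$ be the largest number of nodal arcs with disjoint interiors that cross $Q$.

**Lemma 6.1.** $\mathbb EK(Q)^2\lesssim D^{3/2}\log^{3/2}D$.

*Proof.* Write $K=K(Q)$. Let $\sigma$ be the rotation of the sphere by a right angle about the center $z$ of $Q$. If $r/\ell$ is small, $\sigma$ differs from the Euclidean rotation by at most $D/1000$ on $Q$. Let $K'$ count the crossings of $\sigma Q$. It has the same law as $K$.

Let $k\geq0$ be the largest integer with $\mathbb P(K\ge k)\ge2D^{-4}$. By (4.1), if $C$ is large, the event
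$$A=\{K\ge k\}\cap\{\lambda_x\le C\log D\text{ for all }x\in\mathcal X\cap B(z,2D)\}$$
has probability at least $D^{-4}$. Take a drift of energy at most $8\log D$ with $Y_1\in A$. Write $f=W_1$, $f+h=Y_1$ and $U=\{|Jf|\le10|Jh|\}$.

*Claim. If $\gamma\subset\mathcal Z(f+h)$ crosses $Q$ and $\gamma'\subset\mathcal Z(f)$ crosses $\sigma Q$, then some point of $U$ is within distance $3$ of both arcs.*

Suppose not. Run the flow of Lemma 3.3 backwards from $\gamma(t)$ for the time $\min\{1,(d(\gamma(t),U)-1)_+\}$. This gives a continuous path $\tilde\gamma$ within $1/9$ of $\gamma$, with $\tilde\gamma(t)\in\mathcal Z(f)$ whenever $d(\gamma(t),U)\ge2$.

Each of $Q$ and $\sigma Q$ sticks out of the other by about $D/24$ at both ends. So $\tilde\gamma$ meets $\gamma'$, and neither path contains an endpoint of the other.

If $\tilde\gamma(t)\in\gamma'$, our supposition gives $d(\gamma(t),U)>2$. For nearby parameters, $\tilde\gamma$ therefore stays in the one-dimensional manifold $\mathcal Z(f)$, and hence in $\gamma'$. Thus $\{t:\tilde\gamma(t)\in\gamma'\}$ is nonempty, open and closed. It does not contain the endpoints, which is a contradiction. The claim is proved.

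So both arcs meet $B(x,4)$ for some unstable $x$. For either function, at most $\lambda_x$ of the crossings meet $B(x,4)$. Counting pairs,
$$k\,K'(f)\le C\log D\sum_{x\in\mathcal X\cap B(z,2D)}\lambda_x(f)\,\mathbf 1\{x\text{ is unstable}\}.$$
The sum has $O(D^2)$ terms, and $\sum e_x\lesssim D\log D$ by Result 3.2. Proposition 4.1 now gives $k\,\mathbb EK\lesssim D^{3/2}\log^{3/2}D$.

Finally, $\mathbb EK^4\lesssim D^4$ by (4.1), so
$$\mathbb EK^2\le k\,\mathbb EK+\big(\mathbb EK^4\cdot\mathbb P(K>k)\big)^{1/2}\lesssim D^{3/2}\log^{3/2}D.\qquad∎$$

The next lemma says that an arc which crosses no rectangle must be tortuous, an idea in the spirit of [AB].

**Lemma 6.2.** *An arc of diameter more than $D$ either splits into two subarcs of diameter more than $\frac35D$, or has a subarc crossing a $\frac45D\times\frac35D$ rectangle.*

*Proof.* By continuity, the arc splits into two subarcs of equal diameter. Suppose that this diameter is at most $\frac35D$. The difference between the midpoints of their projections onto a unit vector $e$ is an odd continuous function of $e$, so it vanishes somewhere. The whole arc then lies in a strip of width $\frac35D$. By Pythagoras, its extent along the strip exceeds $\frac45D$. ∎

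Let $m(D)$ be the largest number of nodal arcs in $B(3r)$ with disjoint interiors and diameter more than $D$. There is a fixed family of $O(r^2/D^2)$ rectangles $Q$, as above, such that every crossing in Lemma 6.2 contains a crossing of some $Q$. Hence
$$m(D)\le\sum_QK(Q)+\tfrac12\,m(\tfrac35D).$$

We iterate this along $D_j=(3/5)^jr/2$, up to the first index $J$ with $D_J<D_0$. We may assume that $r$ is large. By (4.1), $\|m(D_J)\|_2\lesssim r^2$. Since $(5/3)^{5/4}<2$, Lemma 6.1 gives
$$\|m(r/2)\|_2\lesssim r^{3/4}\log^{3/4}r\sum_{j\ge0}2^{-j}(5/3)^{5j/4}+2^{-J}r^2\lesssim r^{3/4}\log^{3/4}r.$$
As $M_r\le m(r/2)$, this proves the theorem for RSH.

The quantity $m(r/2)$ is lower semicontinuous in $C^1$ at functions without singular zeros. Letting $n\to\infty$ gives the bound for RPW. ∎

## 7. Proof of Theorem 1.5

It suffices to treat RSH. For fixed $R$, RSH in normal coordinates converges in law to RPW in $C^1_{\rm loc}$, and $n_R$ is bounded and almost surely continuous. We may also assume that $R$ is large and $\epsilon$ is bounded.

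### 7.1. Local projections

Let $\mathcal H$ be the Cameron–Martin space of RSH. Use polar coordinates $(\rho,\theta)$ about $x$, and put $s=\ell\sin(\rho/\ell)$. An orthonormal basis of the complexification of $\mathcal H$ is
$$e_m=j_m(\rho)e^{im\theta},\qquad j_m(\rho)=\sqrt{\tfrac{(n-|m|)!}{(n+|m|)!}}\;P_n^{|m|}(\cos(\rho/\ell)),\qquad |m|\le n.$$
Let $\xi_m(x,h)$ be the coefficients of $h$ in this basis.

For $m\geq1$, the derivative $P_n^{(m)}$ of the Legendre polynomial is largest in absolute value on $[-1,1]$ at $1$. There it equals $(n+m)!/(2^mm!(n-m)!)$. Since $(n+m)!/(n-m)!\le\ell^{2m}$,
$$|j_m(\rho)|\le(\rho/2)^{m}/m!\le(e\rho/2m)^m.\tag{7.1}$$

Fix an integer $r$ with $1\le r\le cR$, where $c$ is a small constant. Let $P_x$ be the projection onto the modes $|m|\le60r$ about $x$.

**Lemma 7.1.** *For all $z$, all $\rho\ge r$ and all $h\in\mathcal H$,*
$$\int_{B(z,\rho)}\|P_xh\|^2dx\lesssim r\rho\,\|h\|^2.\tag{7.2}$$
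*If $d_*(x,y)$ denotes the distance from $y$ to $\{x,-x\}$, then*
$$\|P_yP_x\|_{\rm op}^2\lesssim r^2/d_*(x,y).\tag{7.3}$$

*Proof.* Let $|m|\le60r$. The function $w=\sqrt s\,j_m$ satisfies $w''+Qw=0$, where
$$Q=1+\frac1{4\ell^2}-\frac{m^2-1/4}{s^2}.$$
On the interval $I=\{s\ge120r\}$ we have $3/4\le Q\le2$, and $Q$ is monotone on each half of $I$. The energy $E=w'^2+Qw^2$ satisfies $|(\log E)'|\le|(\log Q)'|$. So $E$ is comparable to a constant $E_0$ on $I$. So is the integral of $w^2$ over any unit subinterval of $I$.

The integral of $w^2$ over $[0,\pi\ell]$ is $2\ell^2/(2n+1)\asymp\ell$. By Result 3.2, the complement of $I$ contributes $O(r)$. Hence $E_0\asymp1$, which gives
$$\int_{B(x,300r)}|e_m|^2\gtrsim r,\qquad |e_m|^2\lesssim1/s\ \text{ on }I.$$

The $e_m$ are orthogonal on every disc about $x$. The first bound therefore gives
$$\|P_xh\|^2\lesssim r^{-1}\int_{B(x,300r)}|h|^2.$$
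Integrating in $x$ and using Result 3.2 proves (7.2).

Estimate (7.3) is trivial if $d_*\le1000r$. Otherwise,
$$\|P_yP_x\|^2_{\rm op}\le\sum_{|m|\le60r}\|P_ye_m\|^2\lesssim\sum_{|m|\le60r}r^{-1}\int_{B(y,300r)}|e_m|^2\lesssim r^2/d_*.\qquad∎$$

**Lemma 7.2.** *For $S=B(R)$, we have $\Theta_1\lesssim rR$ and $\Theta_4\lesssim r^3\log(2+R/r^2)$.*

*Proof.* The first bound is (7.2). Let $v$ be a unit eigenvector of $\int_SP_x^{\otimes4}dx$ with eigenvalue $\Theta_4$, and put $v_x=P_x^{\otimes4}v$. Then
$$\int_S|v_x|^2dx=\Theta_4,\qquad\iint_{S\times S}\langle v_x,v_y\rangle\,dx\,dy=\Theta_4^2.$$
Moreover,
$$\langle v_x,v_y\rangle=\big\langle(P_y\otimes P_y\otimes I\otimes I)v_x,\ (I\otimes I\otimes P_x\otimes P_x)v_y\big\rangle.$$
This is at most half the sum of the two squared norms. The first of them is at most
$$\|P_yP_x\|_{\rm op}^2\,|(P_y\otimes I^{\otimes3})v_x|^2.$$

We integrate it in $y$, using Lemma 7.1. The region $d_*\le r^2$ contributes $O(r^3|v_x|^2)$. So does each dyadic shell $d_*\asymp\rho$ with $r^2\le\rho\le2R$, since $(r^2/\rho)\cdot r\rho=r^3$. The second squared norm is treated in the same way. Thus $\Theta_4^2\lesssim r^3\log(2+R/r^2)\,\Theta_4$. ∎

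**Lemma 7.3.** *Let $\Phi_x=\Phi_x\circ P_x$ satisfy $\mathbb E\Phi_x(F)^2\le v^2$. Suppose that $\Phi_x(tf)=\Phi_x(f)$ for all $t\ne0$, and that $\Phi_{gx}(f\circ g^{-1})=\Phi_x(f)$ for all $g\in SO(3)$. Then $G=\int_{B(R)}\Phi_x\,dx$ satisfies*
$$G_{[1]}=G_{[3]}=0,\qquad\|G_{[2]}\|_2\lesssim vRr^{3/2}.$$

*Proof.* The odd chaoses vanish because $G$ is even. Write $\xi_m=\xi_m(x,F)$. Invariance under the rotations about $x$ gives
$$(\Phi_x)_{[2]}=\sum_{m=0}^{60r}b_m(|\xi_m|^2-1),$$
where the $b_m$ do not depend on $x$ and $\sum b_m^2\le v^2$.

By homogeneity, $\Phi_x(F)$ is independent of $\|F\|$. Also $\operatorname{Cov}(|\xi_m|^2,\|F\|^2)=2$ for every $m$. Hence $\sum b_m=0$, and summation by parts gives
$$(\Phi_x)_{[2]}=\sum_{m<60r}c_m(|\xi_m|^2-|\xi_{m+1}|^2),\qquad|c_m|\lesssim v\sqrt r.$$
It remains to show that the integral over $B(R)$ of each difference has $L^2$ norm $O(R)$.

Regard $\xi_m$ as a function on $SO(3)$, the space of oriented frames on the sphere. Let $Z_1,Z_2$ be the left invariant vector fields that move the base point at unit speed along the two frame vectors. For a suitable sign in $Z=Z_1\pm iZ_2$, the ladder relations for angular momentum read
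$$Z\xi_m=a_m\xi_{m+1},\qquad\bar Z\xi_{m+1}=-\bar a_m\xi_m,\qquad|a_m|^2=1-\frac{m(m+1)}{\ell^2}\ge\frac12.$$
Therefore
$$Z(\xi_m\bar\xi_{m+1})=a_m(|\xi_{m+1}|^2-|\xi_m|^2).$$
The fields $Z_1,Z_2$ preserve Haar measure. By the divergence theorem, the integral in question is at most $C\int_{\partial B(R)}|\xi_m\xi_{m+1}|$ in absolute value. This has $L^2$ norm $O(R)$. ∎

### 7.2. Sorting nodal domains by diameter

Fix $1\le p\le R$ and put $\Lambda=\log(eR/p)$. Let $r_0$ be the least power of two above $C_1\Lambda$, where $C_1$ is a large constant. Let $r_1\ge r_0$ be the least power of two with $r_1\ge\min\{R/p,R^{7/8}\}$. From now on, $r$ runs over the powers of two in $[r_0,r_1]$. There are $O(\Lambda)$ of them.

Let $\chi$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$, and be linear in between. Put
$$\chi_{r_0}(t)=\chi(t/8r_0),\qquad\chi_r(t)=\chi(t/8r)-\chi(t/4r)\quad(r>r_0).$$
For $r>r_0$, the function $\chi_r$ vanishes outside $(4r,16r)$. Summing over the nodal domains of $f$, define
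$$\phi_r(x,f)=\frac1{|B(r)|}\sum_\Omega\tau(\Omega)\,\chi_r(\operatorname{diam}\Omega)\,\frac{|\Omega\cap B(x,r)|}{|\Omega|}.$$
Define $\phi_*$ in the same way, with radius $r_1$ and with weight $\mathbf 1\{\operatorname{diam}\Omega>8r_1\}$ in place of $\tau\chi_r$. All these functions lie between $0$ and $1/a_0$.

The term of $\Omega$ in $\phi_r$ has integral $\tau(\Omega)\chi_r(\operatorname{diam}\Omega)$ in $x$. When nonzero, it is supported in the connected set $\Omega_{+r}$, which has diameter at most $18r$. So it is counted correctly by $\int_{B(R)}\phi_r$ unless $\Omega_{+r}$ meets $\partial B(R)$. Hence
$$\Big|n_R(f)-\sum_r\int_{B(R)}\phi_r\,dx\Big|\le\sum_r\int_{(\partial B(R))_{+18r}}\phi_r\,dx+\int_{B(2R)}\phi_*\,dx.\tag{7.4}$$

Let $T_r(x,f)$ be the number of domains of diameter more than $4r$ that meet $B(x,r)$. Then
$$\phi_r\lesssim T_r/r^2\quad(r>r_0),\qquad\phi_*\lesssim T_{r_1}/r_1^2.$$
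Each such domain contains a path across the annulus $\{r\le d(x,\cdot)\le2r\}$, and the nodal set separates consecutive paths. So, if $f$ has no singular zeros in the annulus and $T_r\geq2$,
$$\text{at least }T_r(x,f)\text{ disjoint nodal arcs cross this annulus.}\tag{7.5}$$

With $P_x$ taken at scale $r$, define
$$\Phi_{r,x}(f)=\phi_r(x,P_xf),\qquad G_r=\int_{B(R)}\Phi_{r,x}\,dx.$$
On each circle about $x$, the function $P_xf$ is a trigonometric polynomial of degree at most $60r$. So $T_r(x,P_xf)\le120r$ for every $f$, and
$$\Phi_{r_0,x}\lesssim1,\qquad\Phi_{r,x}\lesssim1/r\quad(r>r_0).\tag{7.6}$$

Call $x$ *$r$-good* for $f$ if $g=P_xf$ has the following properties on $B(x,18r)$:

* (G1) $|Jg|\ge2^{-r}$;
* (G2) the set $\{|g|\le4^{-r}\}$ has area at most $2^{-r}$;
* (G3) $|J(f-g)|\le4^{-r}$.

**Lemma 7.4.** *If $x$ is $r$-good for $f$, then*
$$|\phi_r(x,f)-\Phi_{r,x}(f)|\lesssim2^{-r},\qquad T_r(x,f)\le120r.$$
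*A given point fails to be $r$-good for $F$ with probability $O(e^{-cr})$. For a drift of energy at most $p$, the set of points of $B(2R)$ that are not $r$-good for $Y_1$ has expected area $O(Rp+R^2e^{-cr})$.*

*Proof.* Apply Lemma 3.3 to $g$ and $f-g$, with $\theta=2^{-r}$. There are $O(r^2)$ domains contributing to $\phi_r(x,f)$ or $\phi_r(x,g)$. They lie in $B(x,17r)$ together with their holes.

The flow pairs each of them with a domain of the other function having the same value of $\tau$. The two diameters differ by $O(2^{-r})$. The symmetric difference is swept by zeros, so it lies in $\{|g|\le4^{-r}\}$. Now (G2) and (3.1) give the first estimate.

The flow also carries the arcs in (7.5) to disjoint nodal arcs of $g$ that cross $\partial B(x,3r/2)$. There are at most $120r$ of these.

By (7.1), $|e_m|\le2^{-|m|}$ on $B(x,19r)$ when $|m|>60r$. Hence, by (3.1) and the Cauchy–Schwarz inequality,
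$$\sup_{B(x,18r+1)}|J(f-P_xf)|^2\lesssim\sum_{|m|>60r}2^{-|m|}|\xi_m(x,f)|^2.\tag{7.7}$$
For $m\ne0$ we have
$$\int_{B(2R)}|\xi_m(x,h)|^2dx\lesssim|m|R\,\|h\|^2.$$
This follows from (7.2) at scale $|m|$ if $|m|\le cR$, and it is trivial otherwise. Write $Y_1=W_1+h$, where $\mathbb E\|h\|^2\le p\le R$. Markov's inequality in (7.7) shows that (G3) fails for $Y_1$ on a set of expected area $O(R^2e^{-cr})$. It also shows that (G3) fails for $F$ at a given point with probability $O(e^{-cr})$.

By (7.7), the vector $J(P_xF)$ is uniformly nondegenerate on $B(x,18r+1)$. Let $E_x$ be the set of $f$ for which (G1) or (G2) fails. Lemma 3.4 and Markov's inequality give $\mathbb P(F\in E_x)\le e^{-2cr}$. This event depends only on $P_xf$, so (3.2) with $\Psi=cr\mathbf 1_{E_x}$ gives
$$\mathbb P(Y_1\in E_x)\lesssim e^{-cr}+r^{-1}\,\mathbb E\int_0^1\|P_xu_t\|^2dt.$$
Integrating over $B(2R)$ and using (7.2) completes the proof. ∎

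### 7.3. Concluding concentration

Take any drift of energy at most $p$. We choose $C_1$ so large that $R^2e^{-cr_0}\le Rp$.

On the right side of (7.4), the good points contribute $O(Rr_0)$ at scale $r_0$ and $O(R)$ at each other scale. They contribute $O(R^2/r_1)$ to the last term. The remaining points, and the replacement of $\phi_r$ by $\Phi_{r,x}$, are controlled by Lemma 7.4. We obtain
$$\mathbb E\Big|n_R(Y_1)-\sum_rG_r(Y_1)\Big|\lesssim Rp\Lambda+R^2/r_1\lesssim Rp\Lambda+R^{9/8}.\tag{7.8}$$
The zero drift gives the same bound for $F$.

For $r>r_0$, Theorem 1.6, (7.5) and Lemma 7.4 give
$$\|\Phi_{r,x}(F)\|_2\lesssim r^{-2}(1+\|M_r\|_2)+e^{-cr}\lesssim r^{-5/4}\log^{3/4}R.$$

The functions $\Phi_{r,x}$ have the symmetries required in Lemma 7.3. We apply Proposition 4.2 with $q=4$ for $r\le\sqrt R$, and with $q=1$ for $r>\sqrt R$. By (7.6) and Lemmas 7.2 and 7.3,
$$|\mathbb EG_r(Y_1)-\mathbb EG_r(F)|\lesssim\begin{cases}Rr_0p+\sqrt p\,Rr_0^{3/2}\log^{1/2}R,&r=r_0,\\ Rp+\sqrt p\,Rr^{1/4}\log^{1/2}(2+R/r^2)\log^{3/4}R,&r_0<r\le\sqrt R,\\ Rp+\sqrt p\,R^{3/2}r^{-3/4}\log^{3/4}R,&r>\sqrt R.\end{cases}$$
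Summing over $r$ and adding (7.8) gives
$$|\mathbb En_R(Y_1)-\mathbb En_R(F)|\lesssim Rp\log(eR/p)+\sqrt p\,R^{9/8}\log^{3/4}R.\tag{7.9}$$

Let $A$ be either of the events $\{\pm(n_R-\mathbb En_R)>\epsilon R^2\}$, assumed to have positive probability. Put $p=1+2\log(1/\mathbb P(A))$. Either $p>R$, or Result 3.5 shows that the right side of (7.9) is at least $c\epsilon R^2$. Since $\epsilon$ is bounded, in both cases
$$p\gtrsim\min\Big\{\frac{\epsilon R}{\log(2+1/\epsilon)},\ \frac{\epsilon^2R^{7/4}}{\log^{3/2}R}\Big\}.$$
This is the tail bound. Integrating it gives the variance bound. ∎

**Remark 7.5.** Suppose that $\|M_r\|_2\le r^{1/2+o(1)}$ for RSH, uniformly in $n$. Then $\|\Phi_{r,x}(F)\|_2\le r^{-3/2+o(1)}$. Take $r_1\asymp\max\{r_0,\min\{R/p,cR\}\}$, and use $q=4$ at every scale. The last term of (7.9) becomes $\sqrt p\,R^{1+o(1)}$, so $\operatorname{Var}n_R\le R^{2+o(1)}$. The percolation model predicts much more than this hypothesis, namely that $\|M_r\|_2$ is bounded.

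## 8. Proof of Theorem 1.7

### 8.1. Part (a)

The lower bounds in [NS1, P] make a radial mode dominate in the whole disc. We make a wave dominate in a thin sector only.

Let $\phi^r(x,f)$ be the smaller of $1/a_0$ and the number of components of $B(x,r)\setminus\mathcal Z(f)$ divided by $|B(r)|$. With $\varphi_f=\tau(\Omega_f)/|\Omega_f|$, we have for every set $V$
$$N_R(f)\le\int_{B(R)}\varphi_f,\qquad\int_V\varphi_f\le\int_{V_{+r}}\phi^r(x,f)\,dx.\tag{8.1}$$
Put
$$c_r(a)=\sup_\alpha\mathbb E\,\phi^r\big(0,F_{\nu_0}+a\cos(x_1+\alpha)\big).$$
As $a\to0$, it tends to $c_r(0)$, which is at most $c_{NS}+C/r$ by (5.2) and Rice's formula. As $|a|\to\infty$, the nodal set in $B(r)$ consists of $O(r)$ curves that are $C^2$-close to straight lines. So there are absolute constants $r_*,A$ with $c_{r_*}(a)\le c_{NS}/2$ for $|a|\ge A/2$.

Let $I$ be a pair of opposite arcs making up a small proportion $\beta$ of the circle. Let $\chi$ be a real $\pi$-periodic trigonometric polynomial that is at least $A$ on $I$ and close to $A\mathbf 1_I$ in $L^2$. Define
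$$h=\sqrt R\sum_{m\text{ even}}(-1)^{m/2}\hat\chi(m)\,e_m,$$
where $e_m=J_m(\rho)e^{im\theta}$ in the plane. Then $\|h\|^2\le2A^2\beta R$.

The classical asymptotics of $J_m$ and $P_n^m$ for fixed $m$ give, as $R\to\infty$,
$$h=\sqrt{2R/\pi s}\;\chi(\theta)\cos(\omega\rho-\pi/4)+o(1),$$
uniformly where $s/R$ is bounded below. In the plane $s=\rho$ and $\omega=1$. On the sphere $s=\ell\sin(\rho/\ell)$ and $\omega=(n+\frac12)/\ell\to1$. Thus $h$ is locally a plane wave, and its amplitude is at least $A/2$ when $\theta\in I$.

Apply (8.1) with $r=r_*$ on the sector $\theta\in I$, and with a large $r$ on its complement. Then choose $\chi$ close enough to $A\mathbf 1_I$. Bounded convergence gives, for large $R$,
$$\mathbb EN_R(F+h)\le(1-\beta/3)\,c_{NS}|B(R)|.$$

Let $E=\{N_R\le(1-\beta/4)c_{NS}|B(R)|\}$. By Markov's inequality, $\mathbb P(F+h\in E)\ge\beta/12$. The Cameron–Martin formula and the Cauchy–Schwarz inequality give
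$$\mathbb P(F\in E)\ge e^{-\|h\|^2}\,\mathbb P(F+h\in E)^2\ge(\beta/12)^2e^{-2A^2\beta R}.$$
Since $\mathbb EN_R(F)/|B(R)|\to c_{NS}>0$, it remains to take $\beta$ to be a suitable multiple of $\epsilon$. ∎

### 8.2. Part (b)

Every closed nodal component contains a point where $F=\partial_1F=0$. By the Kac–Rice formula, the density of such points is $O\big((\int\xi_2^2\,d\nu)^{1/2}\big)$ when $\nu$ is concentrated near $(\pm1,0)$. So there is $\nu_1$ with a smooth positive density and $c_{NS}(\nu_1)<c_{NS}(\nu_0)$.

Put $\nu_t=(1-t)\nu_0+t\nu_1$ and $c(t)=c_{NS}(\nu_t)$. Suppose that the bound in (b) holds for $\nu_t$ with some $\beta<2$, which we may take positive. We show that $c'(t)=0$. Since $c$ is not constant, this cannot happen for every $t\in[0,1]$.

Expand $F_{\nu_t}$ in the functions $J_m(\rho)e^{im\theta}$, and let $F^*_t$ keep the terms with $|m|\le10R$. The Bessel functions satisfy (7.1). So, by Lemmas 3.3 and 3.4,
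$$N_{R-2}(F_{\nu_t})\le N_R(F_t^*)\le N_{R+2}(F_{\nu_t})$$
outside an event of probability $O(e^{-c_0R})$.

Let $\eta=|t'-t|$ be small. Then $(1-C\eta)\nu_t\le\nu_{t'}\le(1+C\eta)\nu_t$. The same inequalities hold for the covariances of the Gaussian vectors $F_t^*$ and $F_{t'}^*$, which have dimension $O(R)$. Their likelihood ratio therefore has second moment at most $e^{C\eta^2R}$.

Suppose that $d=|c(t')-c(t)|>0$. The event $\{|N_R/\pi R^2-c(t')|<d/3\}$ has probability tending to $1$ for $F^*_{t'}$. By the Cauchy–Schwarz inequality, it has probability at least $\frac12e^{-C\eta^2R}$ for $F_t^*$. By our supposition, this probability is at most
$$2Ae^{-a(d/3)^\beta(R-2)}+O(e^{-c_0R}).$$
For small $\eta$, letting $R\to\infty$ gives $d^\beta=O(\eta^2)$. Hence $d=o(\eta)$, that is, $c'(t)=0$. ∎
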